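\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\End}{\operatorname{End}}

\title[Sylow subgroups and the Phillips--Toms conjecture]{Sylow subgroups and the Phillips--Toms conjecture for locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
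Let $G$ be a countably infinite locally finite group whose finite $p$-subgroups have, for each prime $p$, bounded nilpotency class. We prove that every free minimal action of $G$ has the uniform Rokhlin property. We deduce the Phillips--Toms conjecture for $G$: the radius of comparison of the crossed product is half the mean dimension. Only the $p$-subgroups are restricted, and the result applies to groups which satisfy no mixed identity.
\end{abstract}

\maketitle

\section{Introduction}

Mean dimension was introduced by Gromov and developed by Lindenstrauss and Weiss (\cite{LW}). It measures the number of parameters, per unit of time, needed to describe an orbit. The Phillips--Toms conjecture (see \cite[Conjecture 6.3.2]{Gardella}) relates it to the radius of comparison of a $C^*$-algebra. The conjecture states that if a countably infinite amenable group $G$ acts freely and minimally on a compact metrizable space $X$, then
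\begin{equation}\label{Eq_PT}
\rc (C(X) \rtimes G) = \tfrac{1}{2} \mdim (X, G) \, .
\end{equation}
For finite dimensional $X$ both sides vanish, since the crossed product is $\cZ$-stable by a recent theorem of Glasner and Liu (\cite{GL}). For $G = \Z$ and arbitrary $X$, the conjecture was proved in \cite{OpenAI}. Building on that work and on the upper bound in \cite{Niu1}, Elliott and Niu (\cite{EN}) proved (\ref{Eq_PT}) for all free minimal actions which have two further properties, the uniform Rokhlin property and Cuntz comparison of open sets.

The uniform Rokhlin property asks for open Rokhlin towers whose complement is small for all invariant measures at once. It holds for free minimal actions of $\Z$ and $\Z^d$ (\cite{Lindenstrauss}, \cite{GLT}, \cite{Niu2}), for those of abelian groups (\cite{Naryshkin}), and for extensions of free actions on the Cantor set (\cite{Niu1}). Whether it holds for all free minimal actions is open, even for locally finite groups. Minimality provides markers, that is, small open sets which meet every orbit. A marker generates a factor with few parameters, and towers can be built in such a factor by general position, provided the action on it is nearly free. For nonabelian groups this proviso is a real one. Joseph (\cite{Joseph}) showed that a topologically free minimal action of an amenable group can have fixed point sets of positive measure.

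We show that for locally finite groups this difficulty can be treated one prime at a time, inside the $p$-subgroups. Say that $G$ has \emph{bounded Sylow defect} if each subgroup of prime order $p$ is subnormal, with bounded defect, in all the finite $p$-subgroups which contain it. This holds if, for each $p$, the finite $p$-subgroups of $G$ have bounded nilpotency class, or have bounded derived length and bounded exponent. We prove that all free minimal actions of countably infinite locally finite groups with bounded Sylow defect have the uniform Rokhlin property and satisfy (\ref{Eq_PT}). Their crossed products have stable rank one, and are $\cZ$-stable exactly when the mean dimension is zero (Theorem~\ref{T_Main}). The hypothesis does not force any commutation relation to hold throughout $G$. We give a group in this class which satisfies no mixed identity, and which also exhibits Joseph's phenomenon.

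The idea of the proof is as follows. Let $s \in G$ have order $p$. If $s$ has many fixed points in the factor given by a marker, then the isotropy groups of this factor contain many conjugates of $s$. By Sylow's theorem, we can sort these conjugates into large blocks, each of which generates a $p$-group. Subnormality allows us to break the symmetry of most members of a block using far fewer parameters than the block has members. The blocks have to depend continuously on the point, although the isotropy groups jump. This is arranged by showing that a certain poset of packings is highly connected.

We do not settle the conjecture for all amenable groups, nor for all locally finite groups. The following questions indicate where our method stops.

\begin{qst}
Does every free minimal action of a countably infinite locally finite $p$-group have the uniform Rokhlin property?
\end{qst}

For such a group Sylow's theorem gives nothing. An intermediate case is the following.

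\begin{qst}
Is Theorem~\ref{T_Main} true if we assume only that, for each prime $p$, the finite $p$-subgroups of $G$ satisfy a common nontrivial law?
\end{qst}

Section~\ref{Sec_Prelim} fixes terminology and contains the selection results which we need. In Section~\ref{Sec_Sep} we construct factors with few parameters on which a given element of prime order has few fixed points. The main theorem is proved in Section~\ref{Sec_Towers}, and the example is in Section~\ref{Sec_Example}.

\section{Preliminaries and selection results}\label{Sec_Prelim}

Spaces with group actions are compact and metrizable, and maps between them are continuous. We write $\dim$ for covering dimension, with $\dim \varnothing = -1$. We use without comment the countable sum theorem and the inequality $\dim (A \times B) \leq \dim A + \dim B$ for nonempty $A$ and $B$. A space is $(-1)$-connected if it is not empty.

The letter $H$ always denotes a finite group. If $Y$ is an $H$-space, then $H_y$ is the stabilizer of $y$, and the groups $H_y$ are the \emph{isotropy groups} of $Y$. For $K \leq H$, the fixed point set of $K$ is $Y^K$. A \emph{factor} of an $H$-space $X$ is an $H$-space $Y$ together with an equivariant surjection $X \to Y$. We measure the size of a factor by comparing $\dim Y^K$ with $[H : K]$ for all $K \leq H$. Dimension is thus counted relative to the size of the orbits, as in Meyerovitch's dynamical dimension (\cite{Meyerovitch}).

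The following two properties were introduced in \cite{Niu1}.

\begin{dfn}
Let a countable amenable group $G$ act on $X$.
\begin{enumerate}
\item The action has the \emph{uniform Rokhlin property} if for every finite $L \subseteq G$ and every $\ep > 0$ there are open sets $U_1, \ldots, U_n$ and $(L, \ep)$-invariant finite sets $F_1, \ldots, F_n \subseteq G$ such that the sets $g U_i$, for $g \in F_i$, are pairwise disjoint, and the complement of their union has measure less than $\ep$ for every invariant probability measure.
\item For an open set $E$, let $\varphi_E \in C(X)$ be a nonnegative function which is nonzero exactly on $E$. The action has \emph{Cuntz comparison of open sets} if there are $\lambda > 0$ and $m \geq 1$ such that $\varphi_E \precsim \varphi_V \otimes 1_m$ over $C(X) \rtimes G$ whenever $E$ and $V$ are open and $\mu (E) < \lambda \mu (V)$ for every invariant probability measure $\mu$.
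\end{enumerate}
\end{dfn}

\begin{thm}\label{T_Known}
Let a countably infinite amenable group $G$ act freely and minimally on $X$, with the uniform Rokhlin property and Cuntz comparison of open sets. Then:
\begin{enumerate}
\item Equation (\ref{Eq_PT}) holds (\cite{EN}).
\item $C(X) \rtimes G$ has stable rank one (\cite{LN}).
\item If $\mdim (X, G) = 0$, then $C(X) \rtimes G$ is $\cZ$-stable (\cite{Niu3}).
\end{enumerate}
\end{thm}

Recall that $C \leq P$ is \emph{subnormal of defect at most $c$} if there is a chain $C = N_c \trianglelefteq \cdots \trianglelefteq N_1 \trianglelefteq N_0 = P$. The same is then true of $C$ in any subgroup of $P$ which contains it.

\begin{dfn}
A locally finite group $G$ has \emph{bounded Sylow defect} if for every prime $p$ and every subgroup $C$ of order $p$, there is $c$ such that $C$ is subnormal of defect at most $c$ in every finite $p$-subgroup of $G$ containing $C$.
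\end{dfn}

\begin{lem}\label{L_Classes}
Suppose that, for each prime $p$, the finite $p$-subgroups of a locally finite group $G$ either have bounded nilpotency class, or have bounded derived length and bounded exponent. Then $G$ has bounded Sylow defect.
\end{lem}

\begin{proof}
Let $C = \langle r \rangle$ be a subgroup of order $p$ in a finite $p$-group $P$. Multiplying the lower central series of $P$ by $C$ shows that the defect of $C$ is at most the class of $P$.

Now let $P$ have derived length $l$ and exponent $p^e$. Let $M$ be a factor of the derived series, viewed as a $\Z [C]$-module. Since $(r - 1)^p \in p \Z [C]$, we have $(r - 1)^{p e} M = 0$. Refine the derived series by the submodules $(r - 1)^k M$, and multiply by $C$. This gives a subnormal chain from $C$ to $P$ of length at most $l p e$.
\end{proof}

\begin{lem}\label{L_Order}
For every prime $p$ and all $c, m$, there is a number $\beta (p, c, m)$ which bounds the order of any finite group generated by $m$ subgroups of order $p$, each subnormal of defect at most $c$.
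\end{lem}

\begin{proof}
Otherwise there are such groups $E_n = \langle r_{1, n}, \ldots, r_{m, n} \rangle$ with $|E_n| \to \infty$. Set $r_i = (r_{i, n})_n \in \prod_n E_n$. The abelian group $\prod_n \langle r_{i, n} \rangle$ is subnormal in $\prod_n E_n$, so $\langle r_i \rangle$ is subnormal as well. By a theorem of Baer (see \cite[Section 12.2]{Robinson}), a group generated by finitely many cyclic subnormal subgroups is nilpotent. So $\langle r_1, \ldots, r_m \rangle$ is nilpotent and generated by finitely many elements of finite order, hence finite. But it maps onto every $E_n$.
\end{proof}

The next lemma is known; its homological version is due to Meshulam (\cite{Meshulam}). We include the short proof.

\begin{lem}\label{L_Flag}
Let $n \geq 0$. Let $\Delta$ be a finite flag complex such that for any set of at most $2 n$ vertices there is a vertex adjacent to all of them. Then $\Delta$ is $(n - 1)$-connected.
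\end{lem}

\begin{proof}
The case $n = 0$ is clear. For $n \geq 1$, cover $\Delta$ by the closed stars of its vertices, which are contractible. For $2 \leq j \leq n + 1$, an intersection of $j$ stars is a flag complex in which any $2 n - j$ vertices have a common neighbor. Since $2 n - j \geq 2 (n - j + 1)$, it is $(n - j)$-connected by induction. Any $2 n$ stars meet, so the nerve of the cover is $(n - 1)$-connected. The conclusion follows from the nerve theorem, \cite[Theorem 10.6]{Bjorner}.
\end{proof}

We need an equivariant form of a classical extension theorem (see \cite[Chapter V]{Hu}). The classical statement is that if $Z$ is compact metrizable with $\dim Z \leq n$, then any map from a closed subset of $Z$ to an $(n - 1)$-connected finite polyhedron extends to $Z$.

\begin{lem}\label{L_Extend}
Let $Y$ be an $H$-space, and let $P$ be a finite simplicial complex with a simplicial action of $H$. For each $K \leq H$, let $P_K$ be a subcomplex which is fixed pointwise by $K$. Assume that $h P_K = P_{h K h^{-1}}$ for $h \in H$, and that $P_K \subseteq P_L$ when $L \leq K$. If $P_K$ is $(\dim Y^K - 1)$-connected for every isotropy group $K$ of $Y$, then there is an equivariant map $v \colon Y \to P$ with $v (y) \in P_{H_y}$ for all $y \in Y$.
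\end{lem}

\begin{proof}
List representatives of the conjugacy classes of isotropy groups in order of nonincreasing size. We define $v$ on the corresponding closed sets $H Y^K$ one at a time.

When we reach $K$, the map is already defined on the closed set $A \subseteq Y^K$ of points whose isotropy group is strictly larger than $K$, and $v (A) \subseteq P_K$. The group $W = N_H (K) / K$ acts freely on $Y^K \setminus A$. The complex $P_K$ is an equivariant retract of a neighborhood in a linear representation of $W$. So, by Tietze's theorem and averaging, $v |_A$ extends to a $W$-equivariant map into $P_K$ on a closed invariant neighborhood of $A$ in $Y^K$. The rest of $Y^K$ is covered by finitely many compact sets, each disjoint from its translates by nontrivial elements of $W$. Extend over these sets in turn by the classical theorem, and over their translates by equivariance. Finally, set $v (h y) = h v (y)$ for $h \in H$ and $y \in Y^K$. This is well defined, because if $y \in Y^K \setminus A$ and $h y \in Y^K$, then $h$ normalizes $K$.
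\end{proof}

\begin{dfn}
Let $\Omega$ be a finite $H$-set. A \emph{block system} on $\Omega$ is a finite $H$-set $\cB$, whose elements are called blocks, together with nonempty sets $\supp (B) \subseteq \Omega$ for $B \in \cB$, such that $\supp (h B) = h \supp (B)$. A \emph{packing} is a set of blocks with pairwise disjoint supports. A set of blocks \emph{covers} the elements of the supports of its members.
\end{dfn}

A map $w \colon Y \to [0, 1]^{\cB}$ is equivariant if $w_{h B} (h y) = w_B (y)$. We call $B$ \emph{active} at $y$ if $w_B (y) > 0$, and \emph{full} at $y$ if $w_B (y) = 1$. The following proposition says that on a small space, nearly complete packings can be chosen continuously.

\begin{prp}\label{P_Packing}
Let $\cB$ be a block system on $\Omega$ whose supports have at most $b$ elements, and let $\eta > 0$. For $K \leq H$, let $\Lambda_K \subseteq \Omega$. Assume that $h \Lambda_K = \Lambda_{h K h^{-1}}$ for $h \in H$, and that $\Lambda_L \subseteq \Lambda_K$ when $L \leq K$. Let $Y$ be an $H$-space such that, for every isotropy group $K$ of $Y$:
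\begin{enumerate}
\item $\dim Y^K \leq \frac{\eta}{2 b} \cdot \frac{|\Omega|}{|K|}$.
\item Every $K$-invariant set $\Lambda \subseteq \Lambda_K$ with $|\Lambda| > \eta |\Omega|$ contains the support of a block whose $K$-orbit is a packing.
\end{enumerate}
Then there is an equivariant map $w \colon Y \to [0, 1]^{\cB}$ such that, for every $y \in Y$, the blocks active at $y$ form a packing, and the blocks full at $y$ cover all but at most $2 \eta |\Omega|$ elements of $\Lambda_{H_y}$.
\end{prp}

\begin{proof}
Let $P$ be the order complex of the set of all packings, including the empty one, ordered by inclusion. Call a $K$-invariant packing \emph{deficient} if it leaves more than $2 \eta |\Omega|$ elements of $\Lambda_K$ uncovered. Let $P_K$ be the subcomplex spanned by the $K$-invariant packings which are not deficient. Then $h P_K = P_{h K h^{-1}}$, and $P_K \subseteq P_L$ when $L \leq K$.

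Fix an isotropy group $K$, and set $n = \dim Y^K$. We claim that $P_K$ is $(n - 1)$-connected. The $K$-invariant packings are the faces of a flag complex $\Delta$, whose vertices are those $K$-orbits of blocks which are packings. Let $\pi$ be a deficient face, possibly empty, and take at most $2 n$ vertices in its link. By (1), these vertices cover at most $2 n b |K| \leq \eta |\Omega|$ elements. So the elements of $\Lambda_K$ covered neither by them nor by $\pi$ form a $K$-invariant set with more than $\eta |\Omega|$ elements. By (2), the link of $\pi$ has a vertex adjacent to all the given ones. Lemma~\ref{L_Flag} shows that this link is $(n - 1)$-connected.

The order complex $Q$ of all $K$-invariant packings is contractible, because it is a cone with the empty packing as apex. A $K$-invariant subset of a deficient packing is deficient. Delete the deficient packings from $Q$ one at a time, in order of nondecreasing size. At the moment when $\pi$ is deleted, its link is the barycentric subdivision of its link in $\Delta$. Thus $Q$ is obtained from $P_K$ by successively attaching cones on $(n - 1)$-connected complexes. So the pair $(Q, P_K)$ is $n$-connected, and the claim follows.

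Let $v \colon Y \to P$ be given by Lemma~\ref{L_Extend}. Write $v (y) = \sum_{i = 0}^r t_i \pi_i$, with $\pi_0 \subset \cdots \subset \pi_r$ and all $t_i > 0$. Let $w_B (y)$ be the sum of those $t_i$ for which $B \in \pi_i$. This defines an equivariant map. The active blocks are those in $\pi_r$, and the full blocks are those in $\pi_0$, which is a vertex of $P_{H_y}$.
\end{proof}

We use such weights to switch additional data on and off.

\begin{lem}\label{L_Adjoin}
Let $q \colon X \to Y$ be a factor, let $\cB$ be a finite $H$-set, and let $w \colon Y \to [0, 1]^{\cB}$ be equivariant. Let $\bigsqcup_{B \in \cB} T_B$ be an $H$-space with $h T_B = T_{h B}$, and let $\rho_B \colon X \to T_B$ be maps with $\rho_{h B} (h x) = h \rho_B (x)$. Then there is a factor $q' \colon X \to Y'$ with the following properties.
\begin{enumerate}
\item If $h$ fixes $q' (x)$, then $h$ fixes $q (x)$. If in addition $h B = B$ and $B$ is active at $q (x)$, then $h$ fixes $\rho_B (x)$.
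\item Let $K \leq H$ and $t \geq 0$. Suppose that for every $y \in Y^K$,
\[
\dim \Big( \prod_{B \in R} T_B^{K \cap H_B} \Big) \leq t \, ,
\]
where $R$ is a set of representatives for the $K$-orbits of blocks active at $y$. Then $\dim (Y')^K \leq \dim Y^K + t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C T_B = ([0, 1] \times T_B) / (\{ 0 \} \times T_B)$ be the cone on $T_B$. Define
\[
q' (x) = \big( q (x), \, ([w_B (q (x)), \, \rho_B (x)])_{B \in \cB} \big) \in Y \times \prod_{B \in \cB} C T_B \, ,
\]
and let $Y'$ be the image. Part (1) is immediate. For (2), partition $(Y')^K$ according to the set of active blocks. Each of the finitely many parts is locally closed, hence $\sigma$-compact. A point in a given part is determined by its coordinates in $Y^K$ and in $T_B^{K \cap H_B}$ for $B \in R$. So the part maps continuously and injectively to $Y^K \times \prod_{B \in R} T_B^{K \cap H_B}$. Apply the countable sum theorem.
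\end{proof}

\section{Separating factors}\label{Sec_Sep}

Throughout this section, $p$ is a fixed prime.

\begin{dfn}
An \emph{edge set} for $H$ is a nonempty finite $H$-set $\Omega$ such that $|H_e| = p$ for all $e \in \Omega$. For $K \leq H$, an edge $e$ is a \emph{$K$-loop} if $H_e \leq K$.

An $H$-space $X$ has \emph{index at most $d$ along $\Omega$} if for each $e \in \Omega$ there is an $H_e$-equivariant map from $X$ to a free $H_e$-space of dimension at most $d$.

For $\eta > 0$, an \emph{$\eta$-separator} for $\Omega$ is a factor $Y$ of $X$ such that:
\begin{enumerate}
\item $\dim Y^K \leq \eta |\Omega| / |K|$ for all $K \leq H$.
\item For every isotropy group $K$ of $Y$, the number of $K$-loops is at most $\eta |\Omega|$.
\end{enumerate}
\end{dfn}

Every $H$-orbit in $\Omega$ has $|H| / p$ elements, and every $K$-orbit of $K$-loops has $|K| / p$ elements. The point of the next lemma is that its dimension bound does not depend on the number of orbits in $\Omega$.

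\begin{lem}\label{L_Raise}
Suppose that $X$ has index at most $d$ along $\Omega$. For every integer $k \geq 0$ there is a factor $Y$ of $X$ such that $\dim Y^K \leq k d [H : K]$ for all $K \leq H$, and such that every isotropy group of $Y$ which has a loop has index at least $2^k$ in $H$.
\end{lem}

\begin{proof}
Let $\Omega_1, \ldots, \Omega_M$ be the orbits in $\Omega$. For each $j$, choose $e \in \Omega_j$ and an $H_e$-equivariant map $u \colon X \to S$, with $S$ free and $\dim S \leq d$. Set
\[
T_j = \{ f \colon H \to S \mid f (h g) = g^{-1} f (h) \mbox{ for } h \in H \mbox{ and } g \in H_e \} \, ,
\]
with $H$ acting by left translation. The formula $\rho_j (x) (h) = u (h^{-1} x)$ defines an equivariant map $\rho_j \colon X \to T_j$. We have $\dim T_j^K \leq d [H : K]$. If $g \in H_e$ and $h g h^{-1}$ fixes $f$, then $g$ fixes $f (h)$. So no isotropy group of $T_j$ has a loop in $\Omega_j$.

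We argue by induction on $k$, starting with the one point factor. Let $Y$ be the factor for $k$. Call an isotropy group of $Y$ \emph{critical} if it has a loop and has index less than $2^{k + 1}$. An isotropy group strictly containing a critical one would have a loop and have index less than $2^k$, which is impossible. Hence the closed sets $Y^K$, for $K$ critical, are pairwise disjoint.

For each critical $K$, let $j (K)$ be the least $j$ such that $\Omega_j$ contains a $K$-loop. This depends only on the conjugacy class of $K$. So the sets $Z_j = \bigcup_{j (K) = j} Y^K$ are closed, invariant and disjoint. Choose invariant functions $w_j \colon Y \to [0, 1]$ with disjoint supports such that $w_j = 1$ on $Z_j$. Apply Lemma~\ref{L_Adjoin}, with $H$ acting trivially on $\cB = \{ 1, \ldots, M \}$.

At most one $j$ is active at any point, so $\dim (Y')^K \leq (k + 1) d [H : K]$ for all $K$. Let $K'$ be the isotropy group of a point of $Y'$, and let $K \geq K'$ be that of its image in $Y$. If $K$ is not critical, then $K'$ has no loop or has index at least $2^{k + 1}$. If $K$ is critical, then $K'$ has no loop in $\Omega_{j (K)}$, so $K' \neq K$. Therefore $[H : K'] \geq 2 [H : K] \geq 2^{k + 1}$.
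\end{proof}

For a nonempty subset $\tau \subseteq \Omega$, we write
\[
E_{\tau} = \langle H_e \mid e \in \tau \rangle \qquad \mbox{and} \qquad D_{\tau} = E_{\tau} \cdot \tau \, .
\]
Then $D_{\tau}$ is an edge set for $E_{\tau}$. If $X$ has index at most $d$ along $\Omega$, then as an $E_{\tau}$-space it has index at most $d$ along $D_{\tau}$. We now assemble separators for these smaller edge sets into a separator for $\Omega$.

\begin{prp}\label{P_Blocks}
Let $X$ be an $H$-space, let $\Omega$ be an edge set, and let $\eta > 0$ and $b \geq 1$. Let $\cT$ be a collection of nonempty subsets of $\Omega$. Assume that for every $\tau \in \cT$ we have $|D_{\tau}| \leq b$, and that the $E_{\tau}$-space $X$ has an $\eta$-separator for $D_{\tau}$. Assume further that $X$ has a factor $Y$ such that:
\begin{enumerate}
\item $\dim Y^K \leq \frac{\eta}{2 b} \cdot \frac{|\Omega|}{|K|}$ for all $K \leq H$.
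\item If $K$ is an isotropy group of $Y$, then every $K$-invariant set of more than $\eta |\Omega|$ $K$-loops contains some $\tau \in \cT$ whose elements lie in distinct $K$-orbits.
\end{enumerate}
Then $X$ has a $3 \eta$-separator for $\Omega$.
\end{prp}

\begin{proof}
Set $\cB = \bigsqcup_{\tau \in \cT} H / E_{\tau}$, and let $\supp (h E_{\tau}) = h D_{\tau}$. Let $\Lambda_K$ be the set of $K$-loops. We check condition (2) of Proposition~\ref{P_Packing}. Given $K$ and $\Lambda$ as there, choose $\tau \subseteq \Lambda$ as in our hypothesis (2). Then $E_{\tau} \leq K$, so $D_{\tau} \subseteq \Lambda$. Suppose that $k \in K$ and $k D_{\tau}$ meets $D_{\tau}$, say $k a e = a' e'$ with $a, a' \in E_{\tau}$ and $e, e' \in \tau$. Then $e$ and $e'$ are in the same $K$-orbit, so $e = e'$. Hence $(a')^{-1} k a \in H_e \leq E_{\tau}$, and $k \in E_{\tau}$. This shows that the $K$-orbit of the block $E_{\tau}$ is a packing. Let $w \colon Y \to [0, 1]^{\cB}$ be given by Proposition~\ref{P_Packing}.

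Let $\rho_{\tau} \colon X \to T_{\tau}$ be an $\eta$-separator for $D_{\tau}$. For $B = h E_{\tau}$, let $T_B$ be the fibre of $H \times_{E_{\tau}} T_{\tau}$ over $B$, and set $\rho_B (x) = [h, \rho_{\tau} (h^{-1} x)]$. Let $q' \colon X \to Y'$ be given by Lemma~\ref{L_Adjoin}.

Let $K \leq H$, let $\pi$ be a $K$-invariant packing, and let $R$ be a set of representatives for its $K$-orbits. We have $\dim T_B^{K \cap H_B} \leq \eta |\supp (B)| / |K \cap H_B|$, and
\[
\sum_{B \in R} \frac{|\supp (B)|}{|K \cap H_B|} = \frac{1}{|K|} \sum_{B \in \pi} |\supp (B)| \leq \frac{|\Omega|}{|K|} \, .
\]
So $\dim (Y')^K \leq \big( \frac{\eta}{2 b} + \eta \big) |\Omega| / |K| \leq 3 \eta |\Omega| / |K|$.

Let $K'$ be the isotropy group of $q' (x)$, and let $y$ be the image of $x$ in $Y$. Every $K'$-loop is an $H_y$-loop. So all but at most $2 \eta |\Omega|$ of the $K'$-loops are covered by the blocks full at $y$. Let $B$ be such a block, and let $e \in \supp (B)$ be a $K'$-loop. Then $H_e$ fixes $B$, and so it fixes $\rho_B (x)$. Since $\rho_{\tau}$ is an $\eta$-separator, at most $\eta |\supp (B)|$ edges in $\supp (B)$ have this property. The full blocks have disjoint supports, so there are at most $3 \eta |\Omega|$ $K'$-loops in all.
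\end{proof}

We apply this twice. The first application uses subnormality.

\begin{prp}\label{P_Subnormal}
For all integers $c, d \geq 0$ and every $\eta > 0$, there is $m = m (p, c, d, \eta) \geq 1$ with the following property. Let $\Omega$ be an edge set for a finite group $H$, with at least $m$ orbits, such that each $H_e$ is subnormal in $H$ of defect at most $c$. Then every $H$-space of index at most $d$ along $\Omega$ has an $\eta$-separator for $\Omega$.
\end{prp}

\begin{proof}
We use induction on $c$. If $c = 0$, then $H$ has order $p$, and the given space $X$ has a free factor of dimension at most $d$. This factor is an $\eta$-separator as soon as $|\Omega| \geq d / \eta$.

Let $c \geq 1$. It suffices to construct a $3 \eta$-separator. Set $m' = m (p, c - 1, d, \eta)$ and $b = m' \beta (p, c, m')$. Choose $k$ with $\eta 2^k \geq m'$. Suppose that $\Omega$ has $M \geq 2 b k d p / \eta$ orbits.

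Let $\cT$ consist of the sets $\tau$ of $m'$ edges which lie in a single $H$-orbit but in distinct $E_{\tau}$-orbits. Let $\tau \in \cT$ and $e \in \tau$, and take a chain $H_e = N_c \trianglelefteq \cdots \trianglelefteq N_1 \trianglelefteq H$. The group $E_{\tau}$ is generated by conjugates of $H_e$, so it is contained in $N_1$. Hence $H_e$ has defect at most $c - 1$ in $E_{\tau}$. By conjugation, the same holds for all $e \in D_{\tau}$. The induction hypothesis gives an $\eta$-separator for $D_{\tau}$, and Lemma~\ref{L_Order} gives $|D_{\tau}| \leq b$.

Let $Y$ be the factor from Lemma~\ref{L_Raise}. Since $|\Omega| = M |H| / p$, we have
\[
\dim Y^K \leq k d [H : K] = \frac{k d p}{M} \cdot \frac{|\Omega|}{|K|} \leq \frac{\eta}{2 b} \cdot \frac{|\Omega|}{|K|} \, .
\]
Let $K$ be an isotropy group of $Y$, and let $\Lambda$ be a $K$-invariant set of more than $\eta |\Omega|$ $K$-loops. Then $[H : K] \geq 2^k$. Some $H$-orbit contains more than $\eta |H| / p$ elements of $\Lambda$, and these form more than $\eta [H : K] \geq m'$ orbits of $K$. Choose one edge from each of $m'$ of these orbits. The resulting set $\tau$ satisfies $E_{\tau} \leq K$, so it belongs to $\cT$. Now apply Proposition~\ref{P_Blocks}.
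\end{proof}

The second application uses Sylow's theorem. Here the edge set has a single orbit, and the initial factor will come from a marker.

\begin{prp}\label{P_Sylow}
Let $G$ be a locally finite group with bounded Sylow defect, acting on $X$. Let $s \in G$ have order $p$ and no fixed points in $X$, and let $\eta > 0$. Then there is $N$ with the following property. Let $H \leq G$ be a finite subgroup containing $s$. Suppose that the $H$-space $X$ has a factor $Y$ such that $\dim Y^K \leq [H : K] / N$ for all $K \leq H$, and such that all isotropy groups of $Y$ have index at least $N$. Then the $H$-space $X$ has a $3 \eta$-separator for $\Omega = H / \langle s \rangle$.
\end{prp}

\begin{proof}
The group $\langle s \rangle$ acts freely. Cover $X$ by open sets $U_0, \ldots, U_d$, each disjoint from its translates by $s, \ldots, s^{p - 1}$. After normalization, the translates of the functions $\varphi_{U_i}$ define an equivariant map from $X$ to the join of $d + 1$ copies of $\langle s \rangle$. So $X$ has index at most $d$ along $H / \langle s \rangle$, with $d$ independent of $H$.

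Let $c$ bound the defect of $\langle s \rangle$ in the finite $p$-subgroups of $G$ which contain it. The same $c$ works for the conjugates of $\langle s \rangle$. Set $m = m (p, c, d, \eta)$ and $b = m \beta (p, c, m)$, and choose $N \geq 2 b p / \eta$. In particular, $\eta N \geq m$.

Let $\cT$ consist of the sets $\tau$ of $m$ edges, lying in distinct $E_{\tau}$-orbits, for which $E_{\tau}$ is a $p$-group. For $\tau \in \cT$, Proposition~\ref{P_Subnormal} gives an $\eta$-separator for $D_{\tau}$, and Lemma~\ref{L_Order} gives $|D_{\tau}| \leq b$. Condition (1) of Proposition~\ref{P_Blocks} holds because $[H : K] / N = (p / N) |\Omega| / |K|$.

For condition (2), let $K$ be an isotropy group of $Y$, and let $\Lambda$ be a $K$-invariant set of more than $\eta |\Omega|$ $K$-loops. It consists of more than $\eta [H : K] \geq m$ orbits of $K$. Fix a Sylow $p$-subgroup $P$ of $K$. Every subgroup of $K$ of order $p$ is conjugate in $K$ to a subgroup of $P$. So each $K$-orbit in $\Lambda$ contains an edge $e$ with $H_e \leq P$. Choosing such an edge in each of $m$ orbits gives the required $\tau \in \cT$.
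\end{proof}

\section{Rokhlin towers and the radius of comparison}\label{Sec_Towers}

The following Rokhlin lemma does not require the whole group to act freely.

\begin{thm}\label{T_Rokhlin}
Let $G$ be a locally finite group with bounded Sylow defect, acting minimally on an infinite compact metrizable space $X$. Let $F \leq G$ be a finite subgroup which acts freely, and let $\ep > 0$. Then there is an open set $U \subseteq X$ such that the sets $f U$, for $f \in F$, are pairwise disjoint, and $\mu (X \setminus F U) \leq \ep$ for every $G$-invariant probability measure $\mu$.
\end{thm}

\begin{proof}
Set $\eta = \ep / (12 |F|^2)$. Choose $N \geq 1$ so large that the conclusion of Proposition~\ref{P_Sylow} holds for this $\eta$ and for every $s \in F$ of prime order.

All orbits are infinite, so there is a nonempty open set $V$ with $N$ pairwise disjoint translates $g_1 V, \ldots, g_N V$. By minimality and compactness, there is a finite subgroup $H$, containing $F$ and $g_1, \ldots, g_N$, such that $H V = X$. Take $\varphi_V \leq 1$, and let $Y_0 \subseteq [0, 1]^H$ be the image of the equivariant map $x \mapsto (\varphi_V (h^{-1} x))_{h \in H}$.

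For $x \in X$, the $N$ sets $\{ h \in H \mid h^{-1} x \in g_i V \}$ are disjoint right translates of $\{ h \in H \mid h^{-1} x \in V \}$. So every vector in $Y_0$ has at least one and at most $|H| / N$ nonzero coordinates. A vector fixed by $K$ is constant on the cosets $K h$, and is nonzero on at most $[H : K] / N$ of them. It follows that $\dim Y_0^K \leq [H : K] / N$, and that all isotropy groups of $Y_0$ have index at least $N$.

For each $s \in F$ of prime order, Proposition~\ref{P_Sylow} now gives a $3 \eta$-separator $Y_s$ for $H / \langle s \rangle$. Let $q \colon X \to Y$ be the map onto the image of $X$ in $\prod_s Y_s$, and set $\Omega = H / F$. For $K \leq H$, we have
\begin{equation}\label{Eq_Dim}
\dim Y^K \leq 3 \eta |F| [H : K] = \frac{\ep}{4} \cdot \frac{|\Omega|}{|K|} \, .
\end{equation}
Let $K$ be an isotropy group of $Y$. For each $s$, the group $K$ is contained in an isotropy group of $Y_s$, so there are at most $3 \eta |H|$ elements $h \in H$ with $h s h^{-1} \in K$. Every nontrivial subgroup of $F$ contains an element of prime order. Therefore
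\begin{equation}\label{Eq_Free}
\big| \{ h F \in \Omega \mid K \cap h F h^{-1} \neq \{ 1 \} \} \big| \leq 3 \eta |F| \cdot |\Omega| \leq \frac{\ep}{4} |\Omega| \, .
\end{equation}

Consider the block system $\cB = H$ on $\Omega$, with $\supp (h) = \{ h F \}$. The $K$-orbit of $h$ is a packing exactly when $K \cap h F h^{-1} = \{ 1 \}$. By (\ref{Eq_Dim}) and (\ref{Eq_Free}), Proposition~\ref{P_Packing} applies with $b = 1$, with $\Lambda_K = \Omega$, and with $\ep / 2$ in place of $\eta$. Let $w \colon Y \to [0, 1]^H$ be the resulting map, and set
\[
U = \{ x \in X \mid w_1 (q (x)) > 0 \} \, .
\]
Then $x \in h U$ if and only if $h$ is active at $q (x)$. At most one element of $F$ is active at any point, so the sets $f U$ are disjoint. Moreover, $h^{-1} x \in F U$ if and only if the coset $h F$ contains a block which is active at $q (x)$. Thus, for every $x \in X$,
\[
\big| \{ h \in H \mid h^{-1} x \notin F U \} \big| \leq \ep |H| \, .
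\]
Integrating with respect to $\mu$ completes the proof.
\end{proof}

The second hypothesis of Theorem~\ref{T_Known} needs no assumption on the Sylow subgroups. The argument is an equivariant version of the usual comparison of vector bundles whose ranks differ by a large amount relative to the dimension of the base; compare \cite{Toms} and \cite{Niu1}.

\begin{prp}\label{P_COS}
Let a countable locally finite group $G$ act on $X$. Let $E, V \subseteq X$ be open sets with $\mu (E) < \mu (V)$ for every invariant probability measure $\mu$. Then $\varphi_E \precsim \varphi_V \otimes 1_2$ over $C(X) \rtimes G$.
\end{prp}

\begin{proof}
Let $\ep > 0$ and set $f = (\varphi_E - \ep)_+$. It suffices to show that $f \precsim \varphi_V \otimes 1_2$. Choose a continuous function $\alpha \colon X \to [0, 1]$ which is equal to $1$ on the support of $f$ and vanishes outside a compact set $C \subseteq E$.

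We claim that there are a compact set $D \subseteq V$ and a finite subgroup $H \leq G$ such that
\begin{equation}\label{Eq_Count}
\big| \{ h \in H \mid h^{-1} x \in C \} \big| \leq \big| \{ h \in H \mid h^{-1} x \in D \} \big| \qquad \mbox{for all } x \in X \, .
\end{equation}
Suppose not. Take increasing finite subgroups $H_n$ with union $G$, increasing compact sets $D_n \subseteq V$ whose interiors cover $V$, and points $x_n$ at which (\ref{Eq_Count}) fails for $H_n$ and $D_n$. Let $\mu$ be a weak* limit point of the uniform measures on the orbits $H_n x_n$. Then $\mu$ is invariant, and $\mu (C) \geq \mu (\operatorname{int} D_k)$ for all $k$. So $\mu (E) \geq \mu (V)$, a contradiction.

Choose a continuous function $\gamma \colon X \to [0, 1]$ which is equal to $1$ on $D$ and vanishes outside $V$. Let $Y$ be the set of pairs $(a, z) \in [0, 1]^H \times [0, 1]^H$ such that
\[
| \{ h \mid a_h > 0 \} | \leq | \{ h \mid z_h = 1 \} | \, .
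\]
By (\ref{Eq_Count}), the formulas $a_h = \alpha (h^{-1} x)$ and $z_h = \gamma (h^{-1} x)$ define an equivariant map $X \to Y$. Give the cube its standard triangulation, whose simplices correspond to chains of subsets of $H \sqcup H$. Then $Y$ is an invariant subcomplex, and the stabilizer of a simplex fixes it pointwise.

Let $\sigma$ be a simplex of $Y$, with stabilizer $K$. The sets $I_{\sigma} = \{ h \mid a_h = 1 \}$ and $J_{\sigma} = \{ h \mid z_h > 0 \}$ are constant on the interior of $\sigma$. Write $|I_{\sigma}| = k |K|$ and $|J_{\sigma}| = l |K|$. Then $k \leq l$. The chain defining $\sigma$ consists of $K$-invariant sets with at most $2 l |K|$ elements, so $\dim \sigma \leq 2 l$.

Let $S_{\sigma}$ be the space of $K$-equivariant linear maps $\ell^2 (H) \to \ell^2 (J_{\sigma}) \otimes \C^2$ which are injective on $\ell^2 (I_{\sigma})$. It is the product of a vector space with one space of injective linear maps $\C^{k n} \to \C^{2 l n}$ for each irreducible representation of $K$, where $n$ is the dimension of the representation. Such a space is $2 (2 l - k) n$-connected. So $S_{\sigma}$ is $2 l$-connected. Also, $S_{\sigma'} \subseteq S_{\sigma}$ if $\sigma'$ is a face of $\sigma$. By induction on the orbits of simplices, we obtain an equivariant map from $Y$ to the linear maps $\ell^2 (H) \to \ell^2 (H) \otimes \C^2$, which sends each $\sigma$ into $S_{\sigma}$. Let $T$ be its pullback to $X$.

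Identify $C(X) \rtimes H$ in the usual way with the algebra of equivariant maps $X \to \End (\ell^2 (H))$. A function $g \in C(X)$ corresponds to the diagonal matrix with entries $g (h^{-1} x)$. Then $T$ is a $2 \times 1$ matrix over $C(X) \rtimes H$. For each $I \subseteq H$, the operator $T (x)$ is injective on $\ell^2 (I)$ for all $x$ in the compact set $\{ x \mid \alpha (h^{-1} x) = 1 \mbox{ for all } h \in I \}$. So there is $\kappa > 0$ such that $f^{1/2} T^* T f^{1/2} \geq \kappa f$. The range of $T (x)$ is contained in that of $(\gamma \otimes 1_2) (x)$, so Dini's theorem gives $(\gamma^{1/n} \otimes 1_2) T \to T$ in norm. Therefore
\[
f \precsim T^* T \sim T T^* \precsim \gamma \otimes 1_2 \precsim \varphi_V \otimes 1_2 \, . \qedhere
\]
\end{proof}

\begin{thm}\label{T_Main}
Let $G$ be a countably infinite locally finite group with bounded Sylow defect, for example any such group as in Lemma~\ref{L_Classes}. Let $G$ act freely and minimally on a compact metrizable space $X$. Then:
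\begin{enumerate}
\item The action has the uniform Rokhlin property.
\item $\rc (C(X) \rtimes G) = \frac{1}{2} \mdim (X, G)$.
\item $C(X) \rtimes G$ has stable rank one.
\item $C(X) \rtimes G$ is $\cZ$-stable if and only if $\mdim (X, G) = 0$.
\end{enumerate}
\end{thm}

\begin{proof}
A finite set $L \subseteq G$ generates a finite subgroup $F$, and $F$ is invariant under multiplication by elements of $L$. So (1) follows from Theorem~\ref{T_Rokhlin}, with a single tower. By Proposition~\ref{P_COS}, the action has Cuntz comparison of open sets. Theorem~\ref{T_Known} now gives (2), (3), and one direction of (4). Conversely, if the crossed product is $\cZ$-stable, then its radius of comparison is zero by \cite{Rordam}, and $\mdim (X, G) = 0$ by (2).
\end{proof}

\begin{rmk}
Minimality was used in Theorem~\ref{T_Rokhlin} only to find, for each $N$, an open set which meets every orbit and has $N$ disjoint translates. Thus Theorem~\ref{T_Main}(1) holds for all free actions of $G$ with the marker property.
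\end{rmk}

\section{An example}\label{Sec_Example}

A \emph{mixed identity} of a group $G$ is a nontrivial element $w$ of the free product $G * \langle t \rangle$, with $t$ of infinite order, such that $w (g) = 1$ for all $g \in G$; see \cite{HO}. A group with no mixed identity has no nontrivial abelian normal subgroup, no two commuting nontrivial normal subgroups, and no nontrivial finite conjugacy class. We show that Theorem~\ref{T_Main} applies to some such groups. We also show that the fixed points dealt with in Section~\ref{Sec_Sep} really occur.

\begin{exa}
We write $\Z_q = \Z / q \Z$, and all wreath products are regular. Let $q_1, r_1, q_2, r_2, \ldots$ be distinct odd primes with $\sum_n 1 / r_n < \infty$. Define
\[
G_1 = \Z_2 \, , \qquad L_n = \Z_{q_n} \wr G_n \, , \qquad G_{n + 1} = L_n \wr \Z_{r_n} \, .
\]
Embed $G_n$ in $L_n$ as the acting group, and embed $L_n$ in $G_{n + 1}$ as the first factor of the base group $L_n^{r_n}$. Set $G = \bigcup_n G_n$. By induction, the Sylow subgroups of each $G_n$ are elementary abelian. So $G$ has bounded Sylow defect.

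We claim that $G$ has no mixed identity. Write a nontrivial $w \in G * \langle t \rangle$ as a reduced word whose letters are $t$, $t^{-1}$, and nontrivial elements of $G$. Let $1 = w_0, w_1, \ldots, w_l = w$ be its initial subwords. Choose $g \in G$ so that the number of distinct elements $w_i (g)$ is as large as possible. It suffices to show that they are all distinct.

Suppose that $w_i (g) = w_j (g)$ with $i < j$ and $j - i$ minimal. Choose $n$ such that $G_n$ contains $g$ and all the constants in $w$. Set $g' = \delta g \in L_n$, where $\delta$ is the element of $\Z_{q_n}^{G_n}$ equal to $1$ at the identity and $0$ elsewhere. The components of $w_j (g')$ and $w_i (g')$ in $\Z_{q_n}^{G_n}$ differ by a sum over the positions $k$ with $i < k \leq j$. A letter $t$ in position $k$ contributes $1$ at $w_{k - 1} (g)$, and a letter $t^{-1}$ contributes $-1$ at $w_k (g)$. There is at least one such letter. The contributions are at distinct points, since $w$ is reduced and the closed path $w_i (g), \ldots, w_j (g)$ has no other repetition. Hence $w_i (g') \neq w_j (g')$. Subwords with different values at $g$ still have different values at $g'$, as one sees by projecting to $G_n$. This contradicts the choice of $g$, and proves the claim.

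Next, we construct a topologically free minimal action of $G$ in which the generator $s$ of $G_1$ has a fixed point set of positive measure. Let $\Xi_1$ be a point. Given a transitive $G_n$-set $\Xi_n$, regard it as an $L_n$-set via $L_n \to G_n$, and write $\Xi_n = L_n / K_n$. Set
\[
\Xi_{n + 1} = G_{n + 1} / (\{ 1 \} \times K_n^{r_n - 1}) \, .
\]
This set consists of $r_n$ orbits of $L_n^{r_n}$. The $i$-th orbit is a product with $L_n$ in position $i$ and $\Xi_n$ in the other positions. Projection to the first position, followed by $L_n \to \Xi_n$ when $i = 1$, is a $G_n$-equivariant map $\Xi_{n + 1} \to \Xi_n$ whose fibres all have the same size. So $G$ acts minimally on $\varprojlim \Xi_n$, preserving the limit of the uniform measures. The group $G_n$ acts freely on the first orbit, which meets every fibre, so the action is topologically free. On each of the other orbits, $s$ fixes the same proportion of points as it does in $\Xi_n$. Thus the fixed point set of $s$ has measure $\prod_n (1 - 1 / r_n) > 0$.
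\end{exa}

\end{document}
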